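\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{One Half Is Optimal for Succinct Bayesian Games\\ and for Local Algorithms in Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deligkas, Fearnley, Savani and Spirakis showed how to compute $(0.5+\delta)$-equilibria of polymatrix games and two-player Bayesian games in polynomial time. The best known hardness result stops at about $0.088$. We prove that $0.5$ is the exact threshold in two settings. Our main result concerns $p$-player Bayesian games in which types are bit strings, and beliefs and payoffs are given by circuits. For every $\eps>1-1/p$, an $\eps$-Bayesian Nash equilibrium can be computed in polynomial time. For every $\eps<1-1/p$, there need not even be one of polynomial size, unless $\mathsf{W[1]}\subseteq\mathsf{FPT/poly}$ and $3$-colourability of $v$-vertex graphs has circuits of size $2^{O(v^{2/3}\log v)}$. The same method gives an unconditional result for explicit $n$-player polymatrix games. A constant number of rounds of local interaction suffices for every $\eps>0.5$, while every $\eps<0.5$ requires $(\log n)^{\Omega(1)}$ rounds, even with a constant number of actions.
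\end{abstract}

\section{Introduction}

\paragraph{Approximate Nash equilibria.}
In an $\eps$-Nash equilibrium of a game with payoffs in $[0,1]$, every player is within $\eps$ of a best response. Exact equilibria are \textsf{PPAD}-hard to find~\cite{DGP,CDT}, so one asks for the smallest $\eps$ that can be reached efficiently. A simple algorithm gives $0.5$ for two players~\cite{DMP} and $1-1/p$ for $p$ players~\cite{BGR,HRS}. In strategic form games neither bound is optimal. The two-player guarantee has been lowered to $1/3+\delta$~\cite{DFM} and then to about $0.31$~\cite{LL}, and for large $p$ one can reach $1-1.58/p$~\cite{TDF}.

\paragraph{Polymatrix and Bayesian games.}
In a polymatrix game the players are the vertices of a graph, and each edge carries a bimatrix game. A two-player Bayesian game is a polymatrix game with one vertex for each type. Deligkas, Fearnley, Savani and Spirakis~\cite{DFSS} obtained a guarantee of $0.5+\delta$ for both classes, and left open whether it can be improved. Rubinstein~\cite{Rub} proved \textsf{PPAD}-hardness for a small constant, which was later raised to $2\sqrt{73}-17\approx0.088$~\cite{DFHM}.

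These hardness proofs simulate circuits by gadgets, and that approach meets an obstacle well below $0.5$. Suppose that the payoffs of a player's actions differ by at most $t$ between two situations. By mixing the two best responses, the player obtains $\eps$-best responses at total variation distance at most $\max\{0,1-2\eps/t\}$. For $\eps>1/8$, iterating this map reaches zero in a constant number of steps. So a long chain of gadgets need not carry even one bit.

\paragraph{Our contribution.}
We give a lower bound method that reaches $0.5$ for two players, and $1-1/p$ for $p$ players.

Our main result is for \emph{succinct} Bayesian games, where a player's private information is a bit string, so that there are exponentially many types. As in~\cite{DFSS}, every type must have regret at most $\eps$. We show that the polynomial-time threshold is exactly $1-1/p$, for every $p\ge2$. The upper bound is fictitious play with sampling (Theorem~\ref{thm:upper}). The lower bound turns any better equilibrium into a circuit for the clique problem (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). It holds unless $\mathsf{W[1]}\subseteq\mathsf{FPT/poly}$, and it does not need the Exponential Time Hypothesis.

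Our second result is unconditional and concerns explicit polymatrix games. The best guarantee attainable in a number of rounds of local interaction that is independent of the number of players is exactly $0.5$ (Theorem~\ref{thm:local}). This covers every learning dynamic in which players observe only their neighbours. Goldberg, Savani, S{\o}rensen and Ventre~\cite{GSSV}, studying bimatrix games, asked whether $0.5$ is a limit for simple or decentralised algorithms. For polymatrix games it is.

We do not determine the threshold for unrestricted polynomial-time algorithms on explicit games.

The idea is to make the players compete to know more. Each type faces questions at several levels of difficulty. An opponent who is right at level $\ell$ exposes mistakes up to level $\ell+1$, and an exposed mistake earns nothing. So the level reached by a strategy behaves like the roll of a die, and regret below $0.5$ means that this die usually beats the opponent's. That alone forces no progress, because dice can beat one another in a cycle~\cite{Usi}. However, no die in a finite set beats a minimax mixture of the set. Our games contain types that face every mixture, so an equilibrium must keep producing new dice until one reaches the top level. The main difficulty is that an opponent may lie, and so make right answers look wrong. We prevent this by hiding each real question among questions whose answers are known.

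\paragraph{Related work.}
For two-action polymatrix games, a guarantee of $0.191$ is known~\cite{KM}. For strategic form games with sufficiently many players, every constant $\eps<1$ is hard under an exponential time hypothesis for \textsf{PPAD}~\cite{DLWZ}. Games given by circuits were studied in~\cite{SV}. With infinitely many types, measurable $\eps$-equilibria can fail to exist for small $\eps$~\cite{Hel,ST}.

Several of our ingredients are known. The upper bound adapts Conitzer's analysis of fictitious play~\cite{Con}. Repeatedly responding to a restricted equilibrium is the double oracle method~\cite{MGB}. Climbing through a function that is both downward and randomly self-reducible follows~\cite{IW,TV}, and clique counting is used for such purposes in~\cite{GR,DKRRY}. List decoding along curves appears in~\cite{STV}, and hiding queries among solved ones in~\cite{GM,BT}. Our prior resembles that of the electronic mail game~\cite{Rub89}, and Appendix~\ref{app:local} uses a form of round elimination~\cite{Lin}.

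\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. For a distribution $\mu$ on the integers, $\mu[a,b]$ is the probability of the interval $[a,b]$, which is zero if $b<a$.

\paragraph{Polymatrix games.}
Each edge $(i,j)$ of a graph carries matrices $A_{ij}$ and $A_{ji}$. Under mixed strategies $x$, player $i$ receives $x_i^T\sum_j A_{ij}x_j$, which we assume always lies in $[0,1]$. The \emph{regret} of a player is the gain from switching to a best response. In an $\eps$-Nash equilibrium ($\eps$-NE), all regrets are at most $\eps$. In~\cite{DFSS} payoffs are stretched to fill $[0,1]$. This can only increase regrets, so our lower bounds also hold under that convention.

\paragraph{Bayesian games.}
There are $p$ players, each with $m$ actions and a finite set of types. Every type has a \emph{belief}, which is a distribution over the types of the opponents. Payoffs lie in $[0,1]$ and depend on all types and actions. A strategy gives a mixed action for each type. In an $\eps$-Bayesian Nash equilibrium ($\eps$-BNE), every type has regret at most $\eps$ under its belief.

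In a \emph{succinct} game, types are bit strings, a randomised circuit samples from the belief of any given type, and a circuit computes the payoffs. The \emph{size} of the game is $m$ plus the size of these circuits. A strategy is represented by a randomised circuit that maps a type to an action. The game \emph{has a common prior} if the beliefs are within $2^{-\mathrm{size}}$, in total variation, of the conditionals of one distribution on type profiles. Measuring regret under that prior changes it by at most $2^{1-\mathrm{size}}$. We ignore the exponentially small error in sampling uniformly from a finite set with fair coins.

\paragraph{Local algorithms.}
The $n$ players of a polymatrix game have distinct names in $[n^3]$. The \emph{view} of a player is the subgraph within distance $R$, together with its names and all of its payoff matrices. In an \emph{$R$-round local algorithm}, each player's mixed strategy is an arbitrary function of $n$, its view, and a shared random string. Since names are distinct, the shared string can also supply private coins. We may also allow \emph{advice}: a string computed from the whole game and the random string, and given to all players.

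\section{The algorithm}

The upper bounds in both settings come from fictitious play.

\medskip
\noindent\fbox{\parbox{0.96\linewidth}{\textbf{Algorithm 1}
\begin{enumerate}
\item Let $b^0$ be the profile in which everyone plays their first action.
\item For $\tau=1,\dots,R-1$, let $x^\tau$ be the average of $b^0,\dots,b^{\tau-1}$. Let $b^\tau$ give every type, or player, a mixed action with regret at most $\eta$ against $x^\tau$.
\item Output $x^R$, the average of $b^0,\dots,b^{R-1}$.
\end{enumerate}}}

\begin{theorem}\label{thm:upper}
Fix $p\ge2$ and $\delta>0$. Circuits for a $(1-1/p+\delta)$-BNE of a succinct $p$-player Bayesian game can be computed in polynomial time. A $(0.5+\delta)$-NE of a polymatrix game can be computed by an $O(1/\delta)$-round local algorithm.
\end{theorem}

\begin{proof}
Under $x^R$, each opponent independently follows $b^{\tau'}$ for a uniform $\tau'<R$. With probability $(\tau/R)^{p-1}$ they all choose $\tau'<\tau$, and given this event they play $x^\tau$. Hence the regret of $b^\tau$ against $x^R$ is at most $\eta+1-(\tau/R)^{p-1}$. Averaging over $\tau$ gives at most $\eta+1-1/p+1/R$. In a polymatrix game, the payoff of an action is affine in the profile, so the same bound holds with $p=2$. There we take $\eta=0$, and each iteration takes one round.

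For a succinct game, take $R=\lceil2/\delta\rceil$ and $\eta=\delta/2$. The circuit for $b^\tau$ draws $J=O(\delta^{-2}\log 2m)$ type profiles from the belief, and runs the circuits for $x^\tau$ on them with fresh coins. It returns the action with the best average payoff. By Hoeffding's inequality, the largest estimation error has expectation at most $\eta/2$, so the resulting mixed action has regret at most $\eta$. The recursion multiplies the size by $(pJR)^{O(R)}$, which is polynomial in $m$.
\end{proof}

\section{Dice}\label{sec:dice}

This section contains the argument that is common to both lower bounds. Fix $p\ge2$ and $0<\eps<1-1/p$. Choose an integer $k$, and set $\delta$ and $\rho$, so that
\[
\delta=1/k,\qquad \eps\le1-1/p-7\delta,\qquad \rho=1/(2pk).
\]
Let $D\ge1$ be an integer, let $T=p(D+1)^k$, and let $H\ge pkT$ be an integer.

A \emph{die} is a distribution on $\{0,\dots,D\}$. We write $\Pr[\nu>\mu]$ for the probability that a roll of $\nu$ exceeds an independent roll of $\mu$. A die is \emph{high} if it gives $D$ probability more than $\rho$. The \emph{quantiles} of $\nu$ are the $k$ numbers $\min\{r:\nu[0,r]\ge i/(k+1)\}$, for $i\in[k]$. If two dice have the same quantiles, then their distribution functions differ by at most $1/(k+1)$ everywhere.

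\begin{definition}[Plan]
A \emph{plan} is a sequence of at most $T$ \emph{steps}, numbered from $1$. A step consists of an \emph{owner} in $[p]$, \emph{levels} $\ell_1\le\dots\le\ell_k$ in $[D]$, and, for each player $o$ other than the owner, a list of $H$ earlier steps owned by $o$. Repetitions are allowed. There is also a step $0$, which is owned by every player.
\end{definition}

Suppose that every step of a plan has been given a die, where the die of step $0$ always rolls $0$, and consider a possible next step. For each opponent $o$ of its owner, let $\Phi_o$ be the distribution function of the uniform mixture of the dice on the list for $o$. The \emph{target} of the step is the die $\mu$ with $\mu[0,r]=\prod_o\Phi_o(r)$. It describes the best roll of the opponents. For $\lambda\in\{0,\ell_1,\dots,\ell_k\}$, let $\lambda^+$ be the smallest level of the step above $\lambda$, or $\infty$ if there is none. The step is \emph{good} if:
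\begin{enumerate}
\item[(G1)] $\mu[\lambda,\lambda^+-2]\le\delta$ for every such $\lambda$;
\item[(G2)] $\Pr[\nu>\mu]\le1/p+\delta$ for the die $\nu$ of every earlier step owned by the same player.
\end{enumerate}

\begin{lemma}\label{lem:dice}
If no die of a plan is high, then there is a good next step. Suppose that we start from the empty plan and append good steps, and that each receives a die $\nu$ with $\Pr[\nu>\mu]\ge1/p+2\delta$, where $\mu$ is its target. Then a high die appears within $T$ steps.
\end{lemma}

\begin{proof}
Consider the finite game in which each player rolls the die of a step that it owns, and receives $1$ if its roll is strictly the largest. Take a Nash equilibrium. The payoffs sum to at most $1$, so some player receives at most $1/p$. None of that player's dice wins with probability more than $1/p$. Make that player the owner.

Each player has at most $T$ dice. Round the mixture of each opponent to multiples of $1/H$ to obtain its list. The total change in variation distance is at most $pT/H\le\delta$, which gives (G2).

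Let $\ell_i$ be one more than the $i$th quantile of $\mu$. Since $\mu(D)\le p\rho\le1/(k+1)$, these levels lie in $[D]$. If exactly $i$ of the $k$ levels are at most $\lambda$, then $\mu[0,\lambda-1]\ge i/(k+1)$ and $\mu[0,\lambda^+-2]\le(i+1)/(k+1)$. This gives (G1).

For dice with the same quantiles, the probabilities of beating $\mu$ differ by less than $\delta$. So by (G2), each new die has different quantiles from all earlier dice of its owner. There are at most $(D+1)^k$ quantile vectors for each of the $p$ owners. The process must therefore stop within $T$ steps, and it stops only at a high die.
\end{proof}

We now connect dice to regret. In both constructions, every \emph{agent} (a type or a player) belongs to a step. Its actions are arrays $a\in\F^{k\times M}$ over a finite field $\F$, and one array $w$ is its \emph{right answer}. Row $i$ has level $\ell_i$, and we call the columns \emph{threads}. The \emph{level of an action} is the largest $\ell_i$ such that row $i$ agrees with $w$ in at least $\delta M$ threads. It is $0$ if there is no such row, or if the agent belongs to step $0$.

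For each thread $j$ and opponent $o$, the agent has $H$ \emph{inputs}. These are agents that belong to the steps on the list for $o$. Let $\Phi_{jo}(r)$ be the probability that a uniformly chosen one of them plays an action of level at most $r$. The agent's payoff is the average of $M$ thread payoffs in $[0,1]$.

\begin{lemma}\label{lem:regret}
Consider a random agent of a good step with target $\mu$. Let $\nu$ be the distribution of the level of its action. Suppose that:
\begin{enumerate}
\item[(R1)] the right answer has expected payoff at least $1-\delta$;
\item[(R2)] if $a_{ij}\ne w_{ij}$, then $a$ earns at most $\prod_o\Phi_{jo}(\ell_i-2)$ in thread $j$;
\item[(R3)] $\E\,|\Phi_{jo}(r)-\Phi_o(r)|\le\delta/(pk)$ for all $j$, $o$ and $r$.
\end{enumerate}
If the expected regret of the agent is at most $1-1/p-6\delta$, then $\Pr[\nu>\mu]\ge1/p+2\delta$.
\end{lemma}

\begin{proof}
Put $Z=\frac1M\sum_{j,o,i}|\Phi_{jo}(\ell_i-2)-\Phi_o(\ell_i-2)|$, so that $\E Z\le\delta$. Let $a$ have level $\lambda$. If $\lambda^+$ is finite, then a row of level $\lambda^+$ is right in fewer than $\delta M$ threads. By (R2) and (G1), the payoff of $a$ is at most
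\[
\delta+\frac1M\sum_j\prod_o\Phi_{jo}(\lambda^+-2)
\;\le\;\delta+Z+\mu[0,\lambda^+-2]
\;\le\;2\delta+Z+\mu[0,\lambda-1].
\]
If $\lambda^+=\infty$, then the last expression is at least $1$ by (G1), so the bound still holds. The agent's expected payoff is therefore at most $\Pr[\nu>\mu]+3\delta$. By (R1), its expected regret is at least $1-\Pr[\nu>\mu]-4\delta$.
\end{proof}

\section{The hard games}\label{sec:games}

We can now state our main result. Hidden constants depend only on $p$ and $\eps$.

\begin{theorem}\label{thm:main}
Fix $p\ge2$ and $\eps<1-1/p$. Let $d\ge2$, and let $n\ge2$ be a power of two. In time $2^{O(d^2\log d)}n^{O(1)}$, one can construct a succinct $p$-player Bayesian game with a common prior that has the following property. If the game has an $\eps$-BNE given by circuits of size $S$, then a circuit of size $2^{O(d^2\log d)}n^{O(1)}S$ decides whether an $n$-vertex graph contains a $d$-clique. Regret may be measured under the beliefs or under the prior.
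\end{theorem}

\begin{corollary}\label{cor:main}
Suppose that, for some $p\ge2$ and $\eps<1-1/p$, all succinct $p$-player Bayesian games with a common prior have an $\eps$-BNE of polynomial size. Then $\mathsf{W[1]}\subseteq\mathsf{FPT/poly}$, and $3$-colourability of $v$-vertex graphs has circuits of size $2^{O(v^{2/3}\log v)}$.
\end{corollary}

\begin{proof}
The $\mathsf{W[1]}$-complete $d$-clique problem has circuits of size $2^{O(d^2\log d)}n^{O(1)}$ by the theorem. For colouring, split the vertices into $d=\lceil v^{1/3}\rceil$ groups of nearly equal size. Create a vertex for each proper colouring of each group, and join compatible colourings of different groups. The new graph has $2^{O(v^{2/3})}$ vertices, and its $d$-cliques are the proper colourings.
\end{proof}

This section constructs the game, and Section~\ref{sec:analysis} analyses its equilibria. Set
\[
D=d\log_2n,\qquad G=10^4p^2k^4,\qquad K=kG,\qquad \Delta=3Kd^2 .
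\]
Let $H\in[GT,2GT)$ and $M\in[2k^2\Delta,4k^2\Delta)$ be powers of two. Let $\F$ be a field of prime order $q\in(2M,4M)$. Each player has $m=q^{kM}=2^{O(d^2\log d)}$ actions.

\paragraph{The polynomials.}
Take complete $d$-partite graphs $\Gamma_1,\dots,\Gamma_{D+1}$, each obtained from the previous one by doubling one part. The parts have size $1$ in $\Gamma_1$ and size $n$ in $\Gamma_{D+1}$. Let $U_r$ be the space of $\F$-valued edge weights on $\Gamma_r$. For $x\in U_r$, put
\[
f_r(x)=\sum_{v_1,\dots,v_d}\ \prod_{a<b}x_{v_av_b},
\]
where $v_a$ ranges over the $a$th part. Then $f_r(0)=0$ and $f_{r+1}(x)=f_r(x')+f_r(x'')$, where $x'$ and $x''$ restrict $x$ to the two halves of the doubled part.

Let $V=U_1\times\dots\times U_{D+1}$. Write $y(r)$ for the $r$th \emph{block} of $y\in V$, and put
\[
F_\ell(y)=\sum_{r\le\ell}f_r(y(r)).
\]
This polynomial has degree at most $d^2$. For $\ell\in[D]$, a point $y$ has three \emph{children}. The first is $y^{\ell,1}=y$. The children $y^{\ell,2}$ and $y^{\ell,3}$ have $y(\ell+1)'$ and $y(\ell+1)''$, respectively, in block $\ell$, and are zero elsewhere. Thus
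\begin{equation}\label{eq:down}
F_{\ell+1}(y)=\sum_{b=1}^3F_\ell(y^{\ell,b}).
\end{equation}

\paragraph{Questions.}
A \emph{question} $Q\in V^{K+k}$ consists of points $y_u$, for $u\in[G]\times[k]$, and masks $y^*_1,\dots,y^*_k$. The indices $(g,1),\dots,(g,k)$ form \emph{group} $g$. Fix distinct field elements $\alpha_1,\dots,\alpha_M$, $\beta_0$, and $\beta_{u,b}$ for all $u$ and $b\in[3]$.

Given $Q$ and levels $\ell_1,\dots,\ell_k$, let $c_i:\F\to V$ be the curve of degree at most $3K$ with $c_i(\beta_0)=y^*_i$ and $c_i(\beta_{u,b})=y_u^{\ell_i,b}$. The right answer is
\[
w_{ij}=F_{\ell_i}(c_i(\alpha_j)).
\]
The \emph{points of thread} $j$ are $z_j=(c_1(\alpha_j),\dots,c_k(\alpha_j))$. The mask $y^*_i$ has a nonzero interpolation coefficient in $c_i(\alpha_j)$. So if $Q$ is uniform, then $z_j$ is uniform in $V^k$.

For a univariate polynomial $P$, write $P[u]=\sum_bP(\beta_{u,b})$. The \emph{true polynomial} of row $i$ is $P=F_{\ell_i}\circ c_i$. It has degree at most $\Delta$, and by~\eqref{eq:down} it satisfies
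\begin{equation}\label{eq:true}
P[u]=F_{\ell_i+1}(y_u)\qquad\text{for all }u.
\end{equation}

A \emph{candidate} for row $i$ of an action $a$ is a polynomial $P$ of degree at most $\Delta$ with $P(\alpha_j)=a_{ij}$ in at least $\delta M$ threads. Every row has fewer than $2k$ candidates. Indeed, two candidates agree in at most $\Delta$ threads, so $2k$ of them would cover at least $2M-\binom{2k}2\Delta>M$ threads.

\paragraph{Kits.}
A \emph{kit} $\kappa$ consists of a question $\bar Q$ with points $\bar y_u$, a group $\gamma\in[G]$, and claimed values $\theta(u,r)\in\F$ for all $u$ and $r\in[D+1]$. It is \emph{honest} if $\theta(u,r)=f_r(\bar y_u(r))$ for all $u$ and $r$. A \emph{random kit} is an honest kit in which $\bar Q$ and $\gamma$ are uniform and independent.

Given levels $\ell_1,\dots,\ell_k\in[D+1]$ and a tuple $z\in V^k$, we obtain a question $Q(\kappa,z)$ from $\bar Q$ as follows. For each $i$, overwrite the first $\ell_i$ blocks of $\bar y_{(\gamma,i)}$ with those of the $i$th point of $z$.

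Consider an action played on this question, and a row of that action with level $\ell'$. A candidate $P$ for the row is \emph{credible} if
\[
P[u]=\sum_{r\le\ell'+1}\theta(u,r)\qquad\text{for all $u$ outside group $\gamma$.}
\]

\paragraph{Types and beliefs.}
An \emph{equipped plan} is a plan with a kit attached to every entry of every list. The kits need not be honest. Each player has a type $\bot$, which belongs to step $0$. It has payoff zero, and believes that all opponents have type $\bot$.

The other types of a player are the pairs $(\Pi,Q)$, where $Q$ is a question and $\Pi$ is a nonempty equipped plan whose last step the player owns. The type belongs to that step. Its belief is sampled as follows.
\begin{enumerate}
\item Choose a uniform thread $j$.
\item For each opponent independently, choose a uniform entry of its list. Say that the entry is step $s$, with kit $\kappa$.
\item If $s=0$, the opponent has type $\bot$. Otherwise its type consists of the first $s$ steps of $\Pi$ and the question $Q(\kappa,z_j)$, formed with the levels of the last step of $\Pi$.
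\end{enumerate}
The opponent's plan omits the last step of $\Pi$, and so does not include $\kappa$.

\paragraph{Payoffs.}
Let the type have levels $\ell_1,\dots,\ell_k$ and play $a$, and let $j$ be the chosen thread. The payoff is $1$, except in the following two cases, where it is $0$.
\begin{enumerate}
\item[(P1)] For some $i$ we have $\ell_i=1$ and $a_{ij}\ne w_{ij}$.
\item[(P2)] Some opponent's action has a row of some level $\ell'$ with a credible candidate $P$ such that, for some $i$ with $\ell_i\le\ell'+1$,
\[
P[(\gamma,i)]\ne a_{ij}+\sum_{\ell_i<r\le\ell'+1}\theta((\gamma,i),r).
\]
Here $\gamma$ and $\theta$ come from the kit used for that opponent. Opponents of type $\bot$ are ignored.
\end{enumerate}
To make the payoff a function of types and actions alone, we average over the choices of thread and entries that produce the given type profile. If there are none, the payoff is $0$.

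Types have length polynomial in $d$ and $n$. The payoff circuit can try all $MH^{p-1}$ choices and all $q^{\Delta+1}\le m$ polynomials. The only right answers that it computes are values of $F_1$, which is a single monomial. So the game can be constructed in time $(mn)^{O(1)}$.

\paragraph{The common prior.}
Let the \emph{height} of a type be the length of its plan, and $0$ for $\bot$. Let $\eta=2^{-\mathrm{size}}$, and let $W$ be the total number of types divided by $\eta$. Regard the belief of each type as a distribution on full type profiles. Define the prior by mixing these distributions, with weights proportional to $W^{-\mathrm{height}}$.

A type other than $\bot$ occurs only in its own belief and in the beliefs of types of greater height. The total weight of the latter is at most $\eta$ times its own. The same estimate holds for $\bot$, because all types of height $0$ believe in the same profile. So every conditional of the prior is within $\eta$ of the belief. Since $2\eta\le\delta$, an $\eps$-BNE in either sense has regret at most $1-1/p-6\delta$ under the beliefs.

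\section{Equilibria of the hard games}\label{sec:analysis}

We prove Theorem~\ref{thm:main} in three stages. First we show that an opponent cannot locate the real group in its question. Then we show that every $\eps$-BNE has a high die. Finally we turn that die into a circuit.

Call a credible candidate $P$ for a row of level $\ell'$ \emph{misleading} if $P[u]\ne F_{\ell'+1}(y_u)$ for some point $y_u$ of the question $Q(\kappa,z)$.

\begin{lemma}\label{lem:hide}
Fix levels $\ell_1,\dots,\ell_k\in[D+1]$. Let $z\in V^k$ be uniform, and let $\kappa$ be an independent random kit.
\begin{enumerate}
\item[(a)] For any fixed equipped plan $\Pi'$ and any strategy, the action of the type $(\Pi',Q(\kappa,z))$ has a misleading candidate with probability at most $2k^2/G$.
\item[(b)] Let $\phi$ map questions to $[0,1]$, with mean $\bar\phi$ on a uniform question. Then
\[
\E_z\bigl(\E_\kappa\,\phi(Q(\kappa,z))-\bar\phi\bigr)^2\le1/G .
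\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each value of $\gamma$, the question $Q(\kappa,z)$ is uniform. So the question and the action are independent of $\gamma$. Fix them both. For each of the at most $2k^2$ candidates, consider the set of $u$ with $P[u]\ne F_{\ell'+1}(y_u)$. The kit is honest, so the candidate is misleading only if this set is nonempty and lies inside group $\gamma$. This has probability at most $1/G$, which proves (a).

For (b), take a uniform question, and let $Y_g$ consist of the first $\ell_i$ blocks of $y_{(g,i)}$ for all $i$. Put $\psi_g(Y_g)=\E[\phi\mid Y_g]-\bar\phi$. The $Y_g$ are independent, so these projections of $\phi$ are orthogonal, and $\sum_g\E\psi_g^2\le\operatorname{Var}\phi\le1$. Now $\E_\kappa\phi(Q(\kappa,z))-\bar\phi$ is the average of the $G$ functions $\psi_g$, evaluated at the corresponding blocks of $z$. Jensen's inequality completes the proof.
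\end{proof}

Fix an $\eps$-BNE. For an equipped plan $\Pi$, give its last step the following die: the level of the action played by the type $(\Pi,Q)$, for uniform $Q$. Earlier steps receive dice from the prefixes of $\Pi$.

\begin{lemma}\label{lem:high}
The last step of some equipped plan has a high die.
\end{lemma}

\begin{proof}
Take an equipped plan with no high die, and append a good step. Equip this step with independent random kits, keeping all earlier kits fixed. Choose an independent uniform question. We check the conditions of Lemma~\ref{lem:regret} for the resulting random type. Each $z_j$ is uniform and independent of the new kits, so Lemma~\ref{lem:hide} applies to every input other than $\bot$.

For the question $Q(\kappa,z_j)$, and for $\ell_i\le\ell'+1$, honesty gives
\begin{equation}\label{eq:link}
F_{\ell'+1}(y_{(\gamma,i)})=w_{ij}+\sum_{\ell_i<r\le\ell'+1}\theta((\gamma,i),r).
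\end{equation}
So the right answer earns $1$ unless some opponent has a misleading candidate. That has probability at most $2pk^2/G\le\delta$, which gives (R1).

Suppose that $a_{ij}\ne w_{ij}$. If $\ell_i=1$, then thread $j$ pays nothing by (P1). Otherwise, suppose that some opponent plays an action of level $\ell'\ge\ell_i-1$. Then the true polynomial of one of its rows of level $\ell'$ is a candidate. By~\eqref{eq:true} it is credible, and by~\eqref{eq:link} it triggers (P2). The opponents are independent given $j$, which gives (R2).

The quantity $\Phi_{jo}(r)$ is an average of $H$ terms $\phi_h(Q(\kappa_h,z_j))$. Here $\phi_h(Q)$ is the probability that the $h$th step on the list, given question $Q$, plays an action of level at most $r$. The average of the means $\bar\phi_h$ is $\Phi_o(r)$. Given $z_j$ the terms are independent, so their average has conditional variance at most $1/H$. By Lemma~\ref{lem:hide}(b), its conditional mean is within $G^{-1/2}$ of $\Phi_o(r)$ in $L^2$. As $H^{-1/2}+G^{-1/2}\le\delta/(pk)$, we have (R3).

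Lemma~\ref{lem:regret} now gives $\Pr[\nu>\mu]\ge1/p+2\delta$, where $\nu$ is the new die averaged over the new kits. So some choice of these kits satisfies the same inequality. Fix that choice and repeat. By Lemma~\ref{lem:dice}, a high die appears within $T$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be given by Lemma~\ref{lem:high}. Let $\phi(Q)$ be the probability that the type $(\Pi,Q)$ plays an action of level $D$, so that $\bar\phi>\rho$.

We first compute $F_{D+1}$ at a uniform point $y\in V$. Extend $y$ to a uniform tuple $z\in V^k$ whose first point is $y$. Take $20pk$ independent random kits. For each kit $\kappa$, form $Q(\kappa,z)$ with all levels equal to $D+1$, and run the strategy of the type $(\Pi,Q(\kappa,z))$. If any row of level $D$ has a credible candidate $P$, output $P[(\gamma,1)]$ for the first one found.

By Lemma~\ref{lem:hide}(b) and Chebyshev's inequality, $\E_\kappa\phi(Q(\kappa,z))\ge\rho/2$ for all but a fraction $4/(\rho^2G)$ of tuples $z$. An action of level $D$ supplies a credible candidate, namely a true polynomial. A credible candidate that is not misleading gives the correct output. So the probability of error is at most
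\[
\frac4{\rho^2G}+\Bigl(1-\frac\rho2\Bigr)^{20pk}+\frac{40pk^3}G<\frac1{100}.
\]
Fix kits that preserve this bound, and hard-wire them, together with $\Pi$, into a randomised circuit.

To compute $F_{D+1}(y)$ for an arbitrary $y$, choose a uniform $y'\in V$ and run this circuit on $y+\tau y'$ for all nonzero $\tau\in\F$. Each of these points is uniform. By Markov's inequality, with probability at least $0.96$ at most a quarter of the results are wrong. Since $d^2<(q-1)/2$, only one polynomial in $\tau$ of degree at most $d^2$ then agrees with at least three quarters of the results. We find it by exhaustive search and evaluate it at $0$. Setting the first $D$ blocks of $y$ to zero, we can thus compute $f_{D+1}$.

Given an $n$-vertex graph, identify each part of $\Gamma_{D+1}$ with its vertex set. Give an edge of $\Gamma_{D+1}$ an independent uniform weight if its ends are adjacent in the graph, and weight zero otherwise. If there is no $d$-clique, then $f_{D+1}$ vanishes. If there is one, then $f_{D+1}$ is a nonzero polynomial in the random weights. By the Schwartz--Zippel lemma, it then vanishes with probability at most $d^2/q<0.01$.

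Finally, take the majority of $O(n^2)$ repetitions, and fix coins that work for all graphs. The resulting circuit has size $(mn)^{O(1)}S$.
\end{proof}

\section{Application: Local algorithms for polymatrix games}

In this section we apply the lemmas of Section~\ref{sec:dice} to explicit games. The level of a row now measures how far away the information about it lies.

\begin{theorem}\label{thm:local}
For every $\eps<0.5$ there are constants $m$ and $c>0$ such that the following holds. For every local algorithm with at most $(\log n)^c$ rounds and $n^{1/3}$ bits of advice, there is an $n$-player polymatrix game with $m$ actions per player on which the algorithm finds an $\eps$-NE with probability $o(1)$.
\end{theorem}

\subsection{The construction}

Take $p=2$ and $M=k(2k+2)$. Let $\F$ have prime order $q$, sufficiently large in terms of $k$, and fix distinct $\alpha_1,\dots,\alpha_M\in\F$. So $m=q^{kM}$ is a constant. Let the number of rounds $R\ge2$ be even, and put $D=R+2$ and $H=8k^4T$. A \emph{kind} is a plan, without kits. The empty plan corresponds to step $0$, and all of its rows have level $0$. Let
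\[
C=(\text{number of kinds})\cdot MHm,\qquad N=(8k^4RmC)^2 .
\]

We build a random tree. Each player has a kind, a right answer, and an independent uniform name in $[n^3]$. Each edge joins a \emph{reader} to one of its inputs. It carries a \emph{key}, which is an array of permutations $\pi_{i'j'}$ of $\F$, indexed by $[k]\times[M]$. Start with a root of a given kind and a uniform right answer. Then repeatedly create all missing inputs and readers, as follows.

\paragraph{Inputs.}
A player of nonempty kind, with levels $\ell$ and right answer $w$, has an input for each thread $j$ and list position $h\in[H]$. The kind of this input is the prefix that ends with the step in position $h$. Let its levels be $\ell'$. To create it, choose a uniform key and uniform masks $b_1,\dots,b_k\in\F$. Define its right answer $w'$ by
\begin{equation}\label{eq:key}
\pi_{i'j'}(w'_{i'j'})=P_{i'}(\alpha_{j'}),\qquad\text{where}\qquad
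P_{i'}(\alpha)=b_{i'}+\sum_{i:\ \ell_i\le\ell'_{i'}+1}w_{ij}\,\alpha^i .
\end{equation}

\paragraph{Readers.}
Every player $u$ whose kind can occur as an input has $N$ readers. To create one, choose uniformly among the triples $(\Pi,j,h)$ such that position $h$ of kind $\Pi$ calls for the kind of $u$. The new player has kind $\Pi$, and $u$ is its input for $(j,h)$. Its right answer and the key are independent and uniform, so~\eqref{eq:key} need not hold on this edge. These readers hide from $u$ which key matters.

\paragraph{Payoffs.}
The input receives nothing from an edge. Suppose that the edge belongs to thread $j$, the reader plays $a$, and the input plays $a'$. The reader receives $1/(MH)$, except in the following two cases, where it receives $0$.
\begin{enumerate}
\item For some $i$ we have $\ell_i=1$ and $a_{ij}\ne w_{ij}$.
\item For some row $i'$, a polynomial $P$ of degree at most $k$ satisfies $P(\alpha_{j'})=\pi_{i'j'}(a'_{i'j'})$ in at least $\delta M$ threads $j'$, and for some $i$ with $\ell_i\le\ell'_{i'}+1$, the coefficient of $\alpha^i$ in $P$ is not $a_{ij}$.
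\end{enumerate}
All total payoffs lie in $[0,1]$.

\subsection{The lower bound}

Fix a deterministic rule that maps views to mixed strategies, extended arbitrarily to views with repeated names. The die of a kind is the level of the root's action, in the tree grown from a root of that kind. The following lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
No kind has a high die. The root of every nonempty kind satisfies (R1), (R2) and (R3).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If the root of every kind had expected regret at most $0.5-6\delta$, then Lemmas~\ref{lem:dice} and~\ref{lem:regret} would produce a high die. This contradicts Lemma~\ref{lem:local}. So for every rule, the root of some kind has expected regret above $\eps+\delta$. Its regret then exceeds $\eps$ with probability at least $\delta$.

This event depends only on the ball of radius $R+1$ around the root. The number of kinds and the sizes of these balls are at most $2^{R^{O(1)}}$. So for some $c>0$ and all large $n$, there is an even $R\ge(\log n)^c$ for which one ball of every kind uses at most $\sqrt n$ players in total. Form a game from $\lfloor\sqrt n\rfloor$ independent balls of each kind, and add isolated players to reach $n$.

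A fixed rule gives an $\eps$-NE with probability at most $(1-\delta)^{\lfloor\sqrt n\rfloor}$. For each random string, the advice selects one of at most $2^{n^{1/3}}$ rules. By a union bound, the algorithm succeeds with probability $o(1)$. The names are distinct with probability $1-o(1)$, so some fixed game with distinct names is as claimed.
\end{proof}

\section{Conclusions and open questions}

We have shown that $1-1/p$ is the approximation threshold for succinct $p$-player Bayesian games, unless the clique problem has unexpectedly small circuits. We have also shown that $0.5$ is the threshold for local algorithms in polymatrix games. In both settings fictitious play is optimal.

The threshold for explicit polymatrix games remains open. Our games cannot settle it, because their payoff dependencies are acyclic, so they are easy to solve once they are written out in full. It would already be interesting to prove \textsf{PPAD}-hardness for some $\eps>1/8$.

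Theorem~\ref{thm:main} uses the requirement that every type has small regret, including types that are very unlikely under the prior. We do not know the threshold when regret is averaged over the prior. The theorem also uses a growing number of actions, unlike Theorem~\ref{thm:local}. We would like to know whether a constant number suffices, and whether the hardness can be based on $\mathsf{NP}\not\subseteq\mathsf{P/poly}$.

\begin{thebibliography}{99}\small
\bibitem{BT} A. Bogdanov, L. Trevisan. On worst-case to average-case reductions for NP problems. \emph{SIAM J. Comput.}, 2006.
\bibitem{BGR} P. Briest, P. W. Goldberg, H. R\"oglin. Approximate equilibria in games with few players. arXiv:0804.4524, 2008.
\bibitem{CDT} X. Chen, X. Deng, S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. \emph{J. ACM}, 2009.
\bibitem{Con} V. Conitzer. Approximation guarantees for fictitious play. \emph{Allerton}, 2009.
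\bibitem{DGP} C. Daskalakis, P. W. Goldberg, C. H. Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.}, 2009.
\bibitem{DMP} C. Daskalakis, A. Mehta, C. H. Papadimitriou. A note on approximate Nash equilibria. \emph{Theor. Comput. Sci.}, 2009.
\bibitem{DFM} A. Deligkas, M. Fasoulakis, E. Markakis. A polynomial-time algorithm for 1/3-approximate Nash equilibria in bimatrix games. \emph{ACM Trans. Algorithms}, 2023.
\bibitem{DFHM} A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. \emph{J. ACM}, 2024.
\bibitem{DFSS} A. Deligkas, J. Fearnley, R. Savani, P. Spirakis. Computing approximate Nash equilibria in polymatrix games. \emph{Algorithmica}, 2017. arXiv:1409.3741.
\bibitem{DLWZ} X. Deng, N. Li, Z. Wang, J. Zhang. Hardness amplification for approximate Nash equilibrium with constantly many players. arXiv:2610.25608, 2026.
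\bibitem{DKRRY} C. Dwork, M. P. Kim, O. Reingold, G. N. Rothblum, G. Yona. Outcome indistinguishability. \emph{STOC}, 2021.
\bibitem{GSSV} P. W. Goldberg, R. Savani, T. B. S{\o}rensen, C. Ventre. On the approximation performance of fictitious play in finite games. arXiv:1103.1040, 2011.
\bibitem{GR} O. Goldreich, G. N. Rothblum. Counting $t$-cliques: worst-case to average-case reductions and direct interactive proof systems. \emph{FOCS}, 2018.
\bibitem{GM} P. Golle, I. Mironov. Uncheatable distributed computations. \emph{CT-RSA}, 2001.
\bibitem{Hel} Z. Hellman. A game with no Bayesian approximate equilibria. \emph{J. Econ. Theory}, 2014.
\bibitem{HRS} S. H\'emon, M. de Rougemont, M. Santha. Approximate Nash equilibria for multi-player games. \emph{SAGT}, 2008.
\bibitem{IW} R. Impagliazzo, A. Wigderson. Randomness vs time: derandomization under a uniform assumption. \emph{J. Comput. Syst. Sci.}, 2001.
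\bibitem{KM} P. Kanellopoulos, T. Melissourgos. Tight inapproximability for generalized circuits. arXiv:2610.26772, 2026.
\bibitem{LL} D. Li, H. Li. A simple algorithm breaking the 1/3 barrier for approximate Nash equilibria in bimatrix games. arXiv:2610.05317, 2026.
\bibitem{Lin} N. Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.}, 1992.
\bibitem{MGB} H. B. McMahan, G. J. Gordon, A. Blum. Planning in the presence of cost functions controlled by an adversary. \emph{ICML}, 2003.
\bibitem{Rub89} Ariel Rubinstein. The electronic mail game: strategic behavior under ``almost common knowledge''. \emph{Amer. Econ. Rev.}, 1989.
\bibitem{Rub} Aviad Rubinstein. Inapproximability of Nash equilibrium. \emph{SIAM J. Comput.}, 2018.
\bibitem{SV} G. Schoenebeck, S. Vadhan. The computational complexity of Nash equilibria in concisely represented games. \emph{ACM Trans. Comput. Theory}, 2012.
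\bibitem{ST} R. S. Simon, G. Tomkowicz. A Bayesian game without $\epsilon$-equilibria. \emph{Israel J. Math.}, 2018.
\bibitem{STV} M. Sudan, L. Trevisan, S. Vadhan. Pseudorandom generators without the XOR lemma. \emph{J. Comput. Syst. Sci.}, 2001.
\bibitem{TDF} J. Tang, S. Ding, C. Fang. Breaking the one-player extension barrier: history-aware repair for multiplayer approximate Nash equilibria. arXiv:2611.06076, 2026.
\bibitem{TV} L. Trevisan, S. Vadhan. Pseudorandomness and average-case complexity via uniform reductions. \emph{Comput. Complexity}, 2007.
\bibitem{Usi} Z. Usiskin. Max-min probabilities in the voting paradox. \emph{Ann. Math. Statist.}, 1964.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

\paragraph{No die is high.}
Vary the rows of level $D$ in the root's right answer, keeping all other random choices fixed. Only players reached by repeatedly passing to an input are affected. By~\eqref{eq:key}, at distance $r$ only rows of level at least $D-r$ change. Payoffs depend on right answers only through rows of level $1$. Since $D=R+2$, the root's view does not change. So its action is independent of these rows, and has level $D$ with probability at most $kM/q\le\rho$.

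\paragraph{Condition (R2).}
Let $a_{ij}\ne w_{ij}$. If $\ell_i=1$, then every edge of thread $j$ pays zero. Otherwise, suppose that an input in this thread plays an action of level at least $\ell_i-1$. Then one of its rows $i'$, with $\ell'_{i'}\ge\ell_i-1$, is right in at least $\delta M$ threads. The coefficient of $\alpha^i$ in $P_{i'}$ is $w_{ij}$, so this edge pays zero.

\paragraph{One reader has little influence.}
Let $u$ be an input of the root. Let $B_1,\dots,B_N$ be the branches of the tree that leave $u$ through its readers, with the root in $B_1$. Each includes its edge to $u$. Let $\mathcal A_r$ be the ball of radius $r$ around $u$. Branches and balls carry all of their kinds, names, right answers, keys, threads and list positions.

We compare the \emph{actual} distribution of the tree with the \emph{free} distribution, in which the tree is grown from $u$ as its root. Under the free distribution, the first reader has the root's triple $(\Pi,j,h)$ with probability at least $m/C$. Under both distributions its right answer and key are uniform. Given these, the right answer of $u$ takes each value with free probability $1/m$. Everything else is then generated by the same rules. So the actual distribution has density at most $C$ with respect to the free one, and this density depends only on $\mathcal A_0$ and $B_1$.

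Let $X$ be a function of the tree, with $|X|\le1$, that is symmetric in the branches. Write $X^r=\E_{\rm free}[X\mid\mathcal A_r]$. Under the free distribution, the branches are independent given $\mathcal A_r$. Hence the $N$ variables $\E_{\rm free}[X\mid\mathcal A_r,B_t]-X^r$ are mutually orthogonal projections of $X$. By symmetry, each has second moment at most $1/N$. Conditional expectations given $\mathcal A_r$ and $B_1$ are the same under both distributions. Therefore, under the actual distribution,
\begin{equation}\label{eq:influence}
\E\,\bigl|\E[X\mid\mathcal A_r,B_1]-X^r\bigr|\le C/\sqrt N\qquad\text{for all }r\ge0.
\end{equation}

\paragraph{Condition (R1).}
Whether an action $a'$ of $u$ makes the root's right answer earn zero on their edge is determined by $\mathcal A_0$ and $B_1$. Apply~\eqref{eq:influence} with $r=0$ to the probability of each $a'$. At a total cost of $mC/\sqrt N\le\delta/2$, we may then assume that $u$ chooses $a'$ using only its own name and right answer.

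Condition on that name, both right answers, the masks, and $a'$. The permutations in the key are now independent and uniform, subject to the one value that~\eqref{eq:key} prescribes for each. The right answer earns zero only if, in some row $i'$, a polynomial $P\ne P_{i'}$ matches in $\delta M=2k+2$ threads. In at least $k+2$ of these, $P$ differs from the prescribed value, and each such match has probability at most $1/(q-1)$. A union bound over rows, polynomials and sets of threads gives probability at most
\[
k\,q^{k+1}M^{k+2}(q-1)^{-(k+2)}.
\]
This is at most $\delta/2$ for large $q$. Averaging over the root's inputs gives (R1).

\paragraph{Condition (R3).}
Fix a thread $j$ and a threshold $r_0$. For an input $u$ in this thread, let $X_u$ be the probability that $u$ plays an action of level at most $r_0$, minus the free mean of that probability. Then $X_u=X_u^R$, and $\Phi_{jo}(r_0)-\Phi_o(r_0)$ is the average of the $H$ variables $X_u$.

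Let $u\ne u'$ be two of these inputs, and let $r\ge2$. They are at distance two, so the ball of radius $r$ around $u'$ is determined by the branch $B_1$ and the ball $\mathcal A_{r-2}$ of $u$. Apply~\eqref{eq:influence} to the function $X_u^r$, with radius $r-2$. It shows that replacing $X_u^r$ by $X_u^{r-2}$ changes $\E[X_u^rX_{u'}^r]$ by at most $C/\sqrt N$. We can then replace $X_{u'}^r$ by $X_{u'}^{r-2}$ in the same way. Doing this for $r=R,R-2,\dots,2$ gives
\[
\bigl|\E[X_uX_{u'}]-\E[X_u^0X_{u'}^0]\bigr|\le RC/\sqrt N .
\]
The two keys are independent and uniform, so the names and right answers of $u$ and $u'$ are independent and uniform. Thus $\E[X_u^0X_{u'}^0]=0$, and
\[
\E\bigl(\Phi_{jo}(r_0)-\Phi_o(r_0)\bigr)^2\le\frac1H+\frac{RC}{\sqrt N}\le\frac1{4k^4}.
\]
By the Cauchy--Schwarz inequality, the expected absolute difference is at most $\delta/(2k)$, which is (R3). \qed

\end{document}
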